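\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\del}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\HMf}{\widehat{HM}}
\newcommand{\HMb}{\overline{HM}}
\newcommand{\HMm}{\overrightarrow{HM}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Knot traces, Seiberg-Witten invariants and exotic $\R^4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57K41; Secondary 57K40, 57K43, 57K10}

\begin{abstract}
We construct an exotic $\R^4$ with compact subsets
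$C_1\subset C_2\subset\dots$ having the following property. If $C_k$
embeds in a closed $4$-manifold with $b^+>1$, then each Seiberg-Witten
basic class of that manifold produces a basic class of another
manifold, whose moduli space has dimension larger by at least $2k$. We
deduce that a symplectic manifold with $b_1=0$ and $b^+>1$ containing
$C_k$ has $b^+\equiv 1$ modulo $2\cdot(k+1)!$. Given the simple type
conjecture, of which a proof has recently been announced, $C_1$ embeds
in no closed $4$-manifold with $b^+>1$ and a non-zero Seiberg-Witten
invariant.
\end{abstract}

\maketitle

\section{Introduction}

We study the question of whether a single compact subset of an exotic
$\R^4$ can force the Seiberg-Witten invariants of every closed
$4$-manifold containing it to vanish. Such a subset fits topologically
into any coordinate ball, and it fits smoothly into a large connected
sum of copies of $S^2\times S^2$. The classical obstructions to
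embedding it, such as Taylor's invariant~\cite{Tay}, depend on the
intersection form of the ambient manifold and become weaker as that
form grows.

Obstructions of a different kind were found by Manolescu, Marengon and
Piccirillo~\cite{MMP} and by Iida, Mukherjee and Taniguchi~\cite{IMT};
see also~\cite{Sl}. In particular, \cite{IMT} gives topologically
slice knots that bound no smooth disc of non-negative
self-intersection in a punctured symplectic manifold with $b_1=0$ and
$b^+\equiv 3 \pmod 4$. The congruence enters through the non-vanishing
of the Bauer-Furuta invariant of a connected sum, and the method says
nothing when $b^+=5,9,13,\dots$. Our aim is to treat these values.

We first fix notation. Manifolds are smooth, connected and oriented,
and embeddings preserve orientation, unless we say otherwise. Let $Z$
be a closed $4$-manifold with $b^+>1$ and let $\s$ be a $Spin^c$
structure on $Z$. The Seiberg-Witten moduli space has expected
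dimension
$$d(\s)=\tfrac14\left(c_1(\s)^2-2\chi(Z)-3\sigma(Z)\right).$$
When $d(\s)$ is even and non-negative, $SW_Z(\s)\in\Z$ is the value on
the moduli space of $U^{d(\s)/2}$, where $U$ is the standard class of
degree $2$. Otherwise $SW_Z(\s)=0$. We ignore the sign of this
integer, and call $\s$ \emph{basic} if it is not zero. By
Taubes~\cite{Ta}, the canonical structure of a symplectic manifold with
$b^+>1$ has $SW=\pm1$.

\begin{definition}
For a knot $K\subset\del B^4$, the \emph{trace} $X_n(K)$ is the result
of attaching a $2$-handle to $B^4$ along $K$ with framing $n$.
\end{definition}

The $(-1)$-trace of the left-handed trefoil has the same boundary as
the negative definite $E_8$ plumbing. Exchanging the two is a familiar
step in applications of Donaldson's theorem to knots (see~\cite{CG}).
Inside a manifold with $b^+>1$, the exchange keeps the value of the
Seiberg-Witten invariant and raises the dimension. The trefoil is not
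topologically slice, so this cannot be done within an exotic $\R^4$.
We shall see, however, that the trefoil trace appears in a blow-up of
the $0$-trace of a topologically slice knot. This gives the following.

\begin{theorem}\label{raise}
There is a topologically slice knot $K$ with the following property.
Suppose a closed $4$-manifold $Z$ with $b^+>1$ contains $k$ disjoint
copies of $X_0(K)$, and $\s$ is basic on $Z$. Then there is a closed
$4$-manifold $Z'$ with $\pi_1(Z')\cong\pi_1(Z)$ and $b^+(Z')=b^+(Z)$,
and a $Spin^c$ structure $\s'$ on $Z'$, such that
$$SW_{Z'}(\s')=\pm SW_Z(\s),\qquad d(\s')\geq d(\s)+2k.$$
\end{theorem}

Basic classes of positive dimension are subject to strong divisibility
conditions. These lead to our obstruction for exotic $\R^4$'s.

\begin{theorem}\label{cong}
There is a manifold $R$ homeomorphic to $\R^4$, with compact
submanifolds $C_1\subset C_2\subset\dots$, such that the following
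holds. Suppose $C_k$ embeds, with either orientation, in a closed
$4$-manifold $Z$ with $b_1=0$ and $b^+>1$. If $q$ is a prime and
$SW_Z(\s)$ is not divisible by $q$ for some $\s$, then
$$q^{\lfloor k/(q-1)\rfloor}\quad\text{divides}\quad
\tfrac12\left(b^+(Z)-1\right).$$
In particular, if $Z$ is symplectic then $\frac12(b^+(Z)-1)$ is
divisible by $2^k$ and by $(k+1)!$.
\end{theorem}

For $k=1$ and $Z$ symplectic this is the congruence of~\cite{IMT}. For
$k\geq 2$ it excludes further values: $C_2$ embeds in no such
symplectic manifold with $1<b^+<25$, and the only residue class that
$C_k$ allows modulo $2\cdot (k+1)!$ is $1$.

To remove the last residue class we need the \emph{simple type
conjecture}, which is the following statement.

\medskip
\noindent\textbf{(ST)} \emph{If $Z$ is a closed $4$-manifold with
$b^+>1$ and $\s$ is basic, then $d(\s)=0$.}
\medskip

A proof of the conjecture has recently been announced in the
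preprint~\cite{ST}. We have not verified that proof. For this reason
we list (ST) as a hypothesis of the next theorem, which is the only
place where it is used.

\begin{theorem}\label{vanish}
Assume \textup{(ST)}. Let $Z$ be a closed $4$-manifold with $b^+>1$
that has a basic class, for instance a symplectic manifold with
$b^+>1$. Then the following hold.
\begin{enumerate}
\item The compact set $C_1\subset R$ does not embed in $Z$ with either
orientation.
\item The mirror image of the topologically slice knot $K$ bounds no
smooth disc of non-negative self-intersection in $Z-\inte B^4$.
\end{enumerate}
\end{theorem}

Since $Z'$ and $Z$ have the same fundamental group, the theorem for a
given $Z$ uses (ST) only for manifolds with that group. The universal
$\R^4$ of Freedman and Taylor~\cite{FT} contains $R$, so it also has
compact subsets as in Theorems~\ref{cong} and~\ref{vanish}. We prove
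nothing about $b^+=1$, and we do not know whether every compact subset
of an exotic $\R^4$ embeds in a rational surface.

\section{Casson towers and trefoil traces}\label{tower}

Let $T$ be the left-handed trefoil. The goal of this section is to
find a topologically slice knot whose $0$-trace contains $X_{-1}(T)$
after blowing up.

We recall the facts about Casson handles that we need; see~\cite{Ca},
\cite{Fr} and~\cite[Chapters 6 and 9]{GS}. A Casson handle is an
increasing union of compact towers $\tau_1\subset\tau_2\subset\dots$,
with all of the boundary removed except an open tubular neighbourhood
of the attaching circle.

\begin{enumerate}
\item[(C1)] Each $\tau_m$ is diffeomorphic to $B^4$ with some
$1$-handles attached, say $r$ of them. The tower $\tau_{m+1}$ is
obtained by attaching regular neighbourhoods of $r$ disjoint immersed
discs along curves $c_1,\dots,c_r\subset\del\tau_m$. These curves miss
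the attaching region, and $c_i$ meets the belt sphere of the $j$th
$1$-handle transversally in $\delta_{ij}$ points.
\item[(C2)] (Casson's embedding theorem, for one disc.) Let $V$ be
simply-connected and let $f:(D^2,S^1)\to(V,\del V)$ be a map that
embeds $S^1$. Suppose there is $\beta\in H_2(V)$ with $f\cdot\beta=1$
and $\beta\cdot\beta$ even. Then $V$ contains a Casson handle with
attaching circle $f(S^1)$, the core of whose first stage is homotopic
to $f$ rel boundary.
\item[(C3)] (Freedman's theorem.) A Casson handle is homeomorphic to
$D^2\times\R^2$, relative to its attaching region.
\end{enumerate}

Let $W=\CPb\#\CPb$, and let $e_1,e_2$ be the standard basis of
$H_2(W)$. Fix a ball $B_0\subset W$ and regard $T$ as a knot in
$\del B_0$. Let $F_0\subset B_0$ be a Seifert surface of $T$ with its
interior pushed into $B_0$.

\begin{lemma}\label{casson}
There is a Casson handle in $V=W-\inte B_0$, attached along $T$, such
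that the union of $F_0$ with the core of its first stage represents
$e_1$.
\end{lemma}

\begin{proof}
Choose a null-homotopy of $T$ in a collar of $\del V$, and tube it to
a sphere representing $e_1$. We get a disc $f$ with
$[F_0\cup f]=e_1$. The manifold $V$ is simply-connected, and the class
$\beta=-e_1-e_2$ satisfies $f\cdot\beta=1$ and $\beta\cdot\beta=-2$.
Now apply (C2).
\end{proof}

We next complete a finite part of this handle to a smooth ball. The
device of blowing up the double points of one stage of a tower is also
used, for another purpose, by Ray~\cite{Ra}.

\begin{lemma}\label{ball}
There are a blow-up $W'=\#^n\CPb$ of $W$, disjoint smooth balls
$B_0',B\subset W'$, a knot $J\subset\del B$ and a smooth annulus
$A\subset W'-\inte(B_0'\cup B)$ with the following properties.
\begin{enumerate}
\item The annulus $A$ joins a left-handed trefoil in $\del B_0'$ to
$J$.
\item The knot $J$ bounds a topologically flat disc in $B$.
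\item Capping $A$ with surfaces in $B_0'$ and in $B$ gives the class
$e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Casson handle of Lemma~\ref{casson}. By (C3) its attaching
circle bounds a topological disc with a product neighbourhood. By
compactness, the disc and a smaller product neighbourhood lie in a
finite tower $\tau_m$.

Consider the immersed discs of stage $m+1$, with boundaries
$c_1,\dots,c_r$. Their interiors are disjoint from $\tau_m\cup B_0$.
Blow up $W$ at all their double points, and call the result $W'$.
Taking the connected sum with $\CPb$ at a transverse double point
removes that double point, whatever its sign
(see~\cite[Section~2.3]{GS}). So the curves $c_i$ now bound disjoint
smoothly embedded discs in the complement of $\inte(\tau_m\cup B_0)$.

Tubular neighbourhoods of these discs are $2$-handles attached to
$\tau_m$ along the $c_i$, with framings that we do not control. By
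(C1) they cancel the $1$-handles of $\tau_m$ for any framings. Hence
the union $B$ of $\tau_m$ with these $2$-handles is diffeomorphic to
$B^4$. The attaching circle of the tower is a knot $J\subset\del B$,
and it bounds a flat disc in $\tau_m\subset B$.

The balls $B$ and $B_0$ meet in the attaching region of the tower. Let
$B_0'$ be a smaller concentric ball in $B_0$, and let $A$ be the
product annulus over $T$ in $B_0-\inte B_0'$. Then (1) and (2) hold.
As balls have no second homology, the class in (3) does not depend on
the capping surfaces. We may therefore cap in $B$ with the immersed
core of the first stage, and Lemma~\ref{casson} shows that the class
is $e_1$.
\end{proof}

From now on, $K$ denotes the mirror image of $J$. It is topologically
slice because $J$ is.

\begin{proposition}\label{embed}
The trace $X_{-1}(T)$ embeds in the interior of $X_0(K)\#^n\CPb$.
\end{proposition}

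\begin{proof}
Add an outer collar to $X_0(K)$, so that the $2$-handle lies in the
interior. Remove the interior of a smaller concentric ball from the
$0$-handle, and call the result $X^\circ$. A radial annulus over $K$,
followed by the core of the $2$-handle, is a smooth disc
$D\subset X^\circ$ with boundary on the new boundary sphere. This
sphere, oriented as part of $\del X^\circ$, has the orientation
opposite to that of the boundary of the removed ball. So $\del D$ is
the mirror image of $K$, namely $J$.

We can thus replace $B\subset W'$ by $X^\circ$, matching $\del D$ with
$J$. The resulting manifold is
$$(W'-\inte B)\cup X^\circ=X_0(K)\#^n\CPb.$$
In it, $A\cup D$ is a smooth disc outside $B_0'$ whose boundary is a
left-handed trefoil in $\del B_0'$. The union of $B_0'$ with a tubular
neighbourhood of this disc is $X_m(T)$ for some $m$.

By Lemma~\ref{ball}(3), the generator of $H_2(X_m(T))$ maps to
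$e_1\pm x$, where $x$ generates $H_2(X_0(K))$. Since $x\cdot x=0$ and
$x\cdot e_1=0$, we get $m=e_1\cdot e_1=-1$.
\end{proof}

\section{Invariants under exchange of definite pieces}\label{inv}

Let $P$ be the Poincar\'e sphere, oriented as the boundary of the
negative definite plumbing $E_8$. It is well known that also
$P=\del X_{-1}(T)$. In this section $Y$ stands for either $S^3$ or $P$.

\begin{definition}
A \emph{definite filling} of $Y$ is a pair $(M,\tf)$, where $M$ is a
compact simply-connected $4$-manifold with $\del M=Y$ and $b^+(M)=0$,
and $\tf$ is a $Spin^c$ structure on $M$. Its \emph{degree} is
$$\Delta(M,\tf)=\tfrac14\left(c_1(\tf)^2+b_2(M)\right).$$
\end{definition}

The intersection form of $M$ is unimodular and $c_1(\tf)$ is
characteristic, so the degree is an even integer.

We use monopole Floer homology with integer coefficients. The facts
below are from~\cite{KM}; see Sections 3.4--3.6, 27, 28, 36 and 39
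there.

\begin{enumerate}
\item[(F1)] As $Y$ is a homology sphere of positive scalar curvature,
the natural map $\HMf(Y)\to\HMb(Y)$ is injective. The group $\HMb(Y)$
is $\Z$ in every second degree and zero in the others, and $U$ acts on
it as an isomorphism of degree $-2$. We write $1$ for a generator of
$\HMf(S^3)$ of top degree; it maps to a generator of $\HMb(S^3)$ in
that degree.
\item[(F2)] A cobordism with a $Spin^c$ structure induces
$U$-equivariant maps on $\HMf$ and $\HMb$, which commute with the map
in (F1). For a definite filling $(M,\tf)$ with a ball removed, viewed
as a cobordism from $S^3$ to $Y$, the map on $\HMb$ is an isomorphism
of degree $\Delta(M,\tf)$.
\item[(F3)] A cobordism $N$ with $b^+(N)>1$ has a mixed map $\HMm(N)$,
defined on $\HMf$ of its incoming end. For a closed manifold $Z$ with
two balls removed, $SW_Z(\s)$ is the pairing of
$\HMm(Z,\s)(U^{d(\s)/2}\cdot 1)$ with the standard generator of the
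dual group. If the cobordism is $N_1$ followed by $N_2$, with
$b^+(N_2)>1$, its mixed map is $\HMm(N_2)\circ\HMf(N_1)$.
\end{enumerate}

In general the composition law in (F3) involves a sum over the
$Spin^c$ structures with given restrictions to $N_1$ and $N_2$. We only
cut along homology spheres, where there is exactly one such structure.

Write $\varphi(M,\tf)\in\HMf(Y)$ for the image of $1$ under the map
induced by a punctured definite filling.

\begin{lemma}\label{divide}
Let $(M,\tf)$ and $(M',\tf')$ be definite fillings of $Y$, and suppose
that $\Delta(M',\tf')-\Delta(M,\tf)=2j\geq0$. Then
$\varphi(M,\tf)=\pm U^j\varphi(M',\tf')$.
\end{lemma}

\begin{proof}
By (F1) and (F2), the images in $\HMb(Y)$ of $\varphi(M,\tf)$ and of
$U^j\varphi(M',\tf')$ generate the same infinite cyclic summand. So
they agree up to sign. The map to $\HMb(Y)$ is injective.
\end{proof}

\begin{lemma}\label{exchange}
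With the hypotheses of Lemma~\ref{divide}, let $Z=M\cup_Y N$ be closed
with $b^+>1$, and let $\s$ be a basic class of $Z$ with
$\s|_M=\tf$. Let $Z'=M'\cup_Y N$, and let $\s'$ be the $Spin^c$
structure that restricts to $\tf'$ and to $\s|_N$. Then $Z'$ has the
same fundamental group and the same $b^+$ as $Z$, and
$$d(\s')=d(\s)+2j,\qquad SW_{Z'}(\s')=\pm SW_Z(\s).$$
\end{lemma}

\begin{proof}
Both fundamental groups are the quotient of $\pi_1(N)$ by the normal
closure of the image of $\pi_1(Y)$. The intersection forms split along
$Y$, so $b^+(Z)=b^+(N)=b^+(Z')$. Since $\chi(M)=1+b_2(M)$ and
$\sigma(M)=-b_2(M)$, the filling $M$ contributes
$\Delta(M,\tf)-\frac12$ to $d(\s)$, and likewise for $M'$. This gives
the formula for $d(\s')$.

Remove a ball from $N$ and regard it as a cobordism from $Y$ to $S^3$.
Let $\psi:\HMf(Y)\to\Z$ be its mixed map for $\s|_N$, followed by the
pairing in (F3). As $\s$ is basic, $d(\s)$ is even and non-negative.
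By (F3) and Lemma~\ref{divide},
$$SW_Z(\s)=\pm\psi\left(U^{d(\s)/2}\varphi(M,\tf)\right)
=\pm\psi\left(U^{d(\s)/2+j}\varphi(M',\tf')\right)
=\pm SW_{Z'}(\s').\qedhere$$
\end{proof}

Take $Y=S^3$ and $M=B^4$, and let $M'$ be a punctured $\CPb$ with
$c_1(\tf')$ a generator. Both degrees are zero. So a basic class of
$Z$ gives a basic class of $Z\#\CPb$ with the same dimension and, up
to sign, the same invariant. This is the usual blow-up formula. The
case $Y=P$ gives the following.

\begin{lemma}\label{trefoil}
Suppose $Z$ is closed with $b^+>1$ and contains $X_{-1}(T)$, and $\s$
is basic. Let $Z'$ be obtained by replacing $X_{-1}(T)$ with $E_8$.
Then $Z'$ has a $Spin^c$ structure $\s'$ with
$SW_{Z'}(\s')=\pm SW_Z(\s)$ and $d(\s')\geq d(\s)+2$.
\end{lemma}

\begin{proof}
The class $c_1(\s)$ takes an odd value $c$ on the generator of
$H_2(X_{-1}(T))$. So the restriction of $\s$ has degree
$(1-c^2)/4\leq0$. The spin structure on $E_8$ has degree $8/4=2$.
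Apply Lemma~\ref{exchange}.
\end{proof}

Finally, we need to know what a basic class of large dimension says
about $b^+$. The integrality statement at the start of the next proof
is due to Bauer and Furuta~\cite[Section~3]{BF}, and the arithmetic of
the series that appears goes back to Atiyah and Todd~\cite{AT}.
Related bounds on the dimension are proved in~\cite{KNY}
and~\cite{KKNY}.

\begin{lemma}\label{arith}
Let $Z$ be closed with $b_1=0$ and $b^+=2p+1>1$. Suppose that
$d(\s)=2\kappa$ and that the prime $q$ does not divide $SW_Z(\s)$.
Then $q^{\lfloor\kappa/(q-1)\rfloor}$ divides $p$.
\end{lemma}

\begin{proof}
The Dirac operator has complex index $D=\kappa+p+1$. By~\cite{BF},
there is a stable map $\CP^{D-1}\to S^{2p}$ that pulls back the
fundamental class to $\pm SW_Z(\s)\,x^p$, where $x$ generates
$H^2(\CP^{D-1})$. Pulling back the Bott class, we see that
$SW_Z(\s)\,x^p$ is the Chern character of an element of
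$K(\CP^{D-1})=\Z[\xi]/(\xi^D)$, where $ch(\xi)=e^x-1$. Put
$$f(\xi)=\frac{\log(1+\xi)}{\xi}=\sum_{j\geq0}\frac{(-\xi)^j}{j+1}.$$
It follows that $SW_Z(\s)\,f^p$ has integer coefficients in degrees at
most $\kappa$. Hence $f^p$ has coefficients in the localisation
$\Z_{(q)}$ in these degrees. Its constant term is $1$, so the same
holds for its logarithmic derivative
$$\xi\,(f^p)'/f^p=p\,\xi f'/f.$$
It now suffices to show that, for $i\geq1$, the coefficient $a_i$ of
$\xi^{i(q-1)}$ in $\xi f'/f$ has $q$-adic valuation $-i$.

Let $\lambda^{q-1}=q$. The ring $\mathcal{O}=\Z_{(q)}[\lambda]$ is a
discrete valuation ring with uniformiser $\lambda$ and residue field
$\Z/q$. If $j+1$ has $q$-adic valuation $\nu$, then
$j\geq q^\nu-1\geq\nu(q-1)$, and $j=\nu(q-1)$ only for $j=0$ and
$j=q-1$. Therefore $F(y)=f(\lambda y)$ lies in $\mathcal{O}[[y]]$ and
is congruent to $1+y^{q-1}$ modulo $\lambda$. So
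$$yF'/F\equiv-\frac{y^{q-1}}{1+y^{q-1}}\pmod\lambda.$$
The coefficient of $y^{i(q-1)}$ on the left is $q^ia_i$, and on the
right it is $\pm1$. Thus $q^ia_i$ is a unit, as required.
\end{proof}

\section{Exotic $\R^4$'s}

We now put the pieces together. We first place many copies of $X_0(K)$
in a smoothing of $\R^4$, and then apply the results of
Section~\ref{inv} to a closed manifold containing some of them.

\subsection{Construction of $R$}
This is the standard passage from a topologically slice knot to an
exotic $\R^4$; compare~\cite[Section~9.4]{GS}. Split $S^4$ into two
balls, with $K$ in the boundary of the first. The first ball, together
with a product neighbourhood of a flat disc for $K$ in the second, is
homeomorphic to $X_0(K)$. After shrinking along a collar, we have a
topological embedding of $X_0(K)$ in an open $4$-ball with bicollared
boundary.

Choose a locally finite sequence of disjoint balls in $\R^4$ and place
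such a copy of $X_0(K)$ in each. Let the embedding preserve
orientation in the odd-numbered balls and reverse it in the
even-numbered ones. Give each copy its own smooth structure.

The complement of the interiors of these copies is a connected,
non-compact topological $4$-manifold with boundary. By Quinn's
theorem~\cite[Section~8.2]{FQ} it is smoothable. Smoothings of
$3$-manifolds are unique up to isotopy, so we can glue this smoothing
to those of the copies. The result is a smooth manifold $R$
homeomorphic to $\R^4$.

Choose compact, connected, codimension zero submanifolds
$C_1\subset C_2\subset\dots$ of $R$ such that $C_k$ contains the first
$2k$ copies in its interior. The next lemma is then immediate.

\begin{lemma}\label{copies}
If $C_k$ embeds in $Z$ with either orientation, then $Z$ contains $k$
disjoint copies of $X_0(K)$, each embedded preserving orientation.
\qed
\end{lemma}

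\subsection{Obstructions to embedding}

\begin{proof}[Proof of Theorem~\ref{raise}]
Let $K$ and $n$ be as in Proposition~\ref{embed}. Blow up $Z$ at $n$
points in each of the $k$ copies of $X_0(K)$. The resulting manifold
has a basic class with the same dimension as $\s$ and the same
invariant up to sign. By Proposition~\ref{embed} it contains $k$
disjoint copies of $X_{-1}(T)$.

Replace these by copies of $E_8$, one at a time. Each replacement
leaves the remaining copies in place. By Lemmas~\ref{exchange}
and~\ref{trefoil}, each preserves $\pi_1$, $b^+$ and the invariant up
to sign, and raises the dimension by at least $2$. The final manifold
and $Spin^c$ structure are the required $Z'$ and $\s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
Since $q$ does not divide $SW_Z(\s)$, the structure $\s$ is basic. As
$d(\s)$ is even and $b_1=0$, we have $b^+(Z)=2p+1$ for an integer
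$p\geq1$. By Lemma~\ref{copies} and Theorem~\ref{raise}, there is a
closed manifold $Z'$ with $b_1=0$ and $b^+=2p+1$, and a structure
$\s'$ with $d(\s')\geq2k$, whose invariant is not divisible by $q$.
Lemma~\ref{arith} shows that $q^{\lfloor k/(q-1)\rfloor}$ divides $p$.

If $Z$ is symplectic, this applies to every prime by Taubes' theorem.
The prime $2$ gives $2^k\mid p$. By Legendre's formula the exponent of
$q$ in $(k+1)!$ is at most $k/(q-1)$, so $(k+1)!\mid p$ as well.
\end{proof}

In particular $C_1$ does not embed in the $K3$ surface, for which
$p=1$. Hence $R$ is not diffeomorphic to $\R^4$.

\begin{proof}[Proof of Theorem~\ref{vanish}]
Suppose a closed manifold with $b^+>1$ and a basic class contains
$X_0(K)$. Theorem~\ref{raise} then gives a closed manifold with
$b^+>1$ and a basic class of dimension at least $2$, contrary to (ST).
So no such manifold contains $X_0(K)$, and (1) follows from
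Lemma~\ref{copies}.

For (2), suppose that the mirror image $J$ of $K$ bounds a smooth disc
of self-intersection $m\geq0$ in $Z-\inte B^4$. Blow up $m$ points of
the disc. This makes its self-intersection zero, and $Z\#^m\CPb$ still
has a basic class. Seen from the removed ball, the boundary of the
disc is $K$. The union of that ball with a tubular neighbourhood of
the disc is therefore a copy of $X_0(K)$ in $Z\#^m\CPb$, which we have
just shown to be impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M. F. Atiyah and J. A. Todd, \emph{On complex Stiefel
manifolds}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 342--353.

\bibitem{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy
refinement of Seiberg-Witten invariants: I}, Invent. Math.
\textbf{155} (2004), 1--19.

\bibitem{Ca} A. J. Casson, \emph{Three lectures on new infinite
constructions in $4$-dimensional manifolds}, in \`A la recherche de la
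topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 201--244.

\bibitem{CG} T. D. Cochran and R. E. Gompf, \emph{Applications of
Donaldson's theorems to classical knot concordance, homology
$3$-spheres and Property P}, Topology \textbf{27} (1988), 495--512.

\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional
manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of
$4$-manifolds}, Princeton University Press, 1990.

\bibitem{FT} M. H. Freedman and L. R. Taylor, \emph{A universal
smoothing of four-space}, J. Differential Geom. \textbf{24} (1986),
69--78.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and
Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{IMT} N. Iida, A. Mukherjee and M. Taniguchi, \emph{An
adjunction inequality for the Bauer-Furuta type invariants, with
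applications to sliceness and $4$-manifold topology},
arXiv:2102.02076.

\bibitem{KKNY} T. Kato, D. Kishimoto, N. Nakamura and K. Yasui,
\emph{Upper bounds for virtual dimensions of Seiberg-Witten moduli
spaces}, preprint, 2021.

\bibitem{KNY} T. Kato, N. Nakamura and K. Yasui, \emph{The simple type
conjecture for mod $2$ Seiberg-Witten invariants}, J. Eur. Math. Soc.
\textbf{25} (2023).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and
three-manifolds}, Cambridge University Press, 2007.

\bibitem{MMP} C. Manolescu, M. Marengon and L. Piccirillo,
\emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann.
\textbf{390} (2024).

\bibitem{Ra} A. Ray, \emph{Casson towers and filtrations of the smooth
knot concordance group}, Algebr. Geom. Topol. \textbf{15} (2015),
1119--1159.

\bibitem{Ta} C. H. Taubes, \emph{The Seiberg-Witten invariants and
symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

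\bibitem{Tay} L. R. Taylor, \emph{An invariant of smooth
$4$-manifolds}, Geom. Topol. \textbf{1} (1997), 71--89.

\bibitem{ST} \emph{The Seiberg-Witten simple type conjecture},
preprint, arXiv:2612.19395.

\bibitem{Sl} \emph{Slicing in symplectic $4$-manifolds}, preprint,
arXiv:2612.32643.

\end{thebibliography}

\end{document}
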